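\documentclass[leqno,twoside]{amsart}
\usepackage{amssymb,mathtools,bm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathcal{P}}
\newcommand{\LQ}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\n}{\bm{n}}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An extended Navier-Stokes system with rough data]{Global existence and non-existence for an extended Navier-Stokes system with rough data}
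\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extension of the Navier-Stokes equations in which the divergence of the velocity evolves by the Neumann heat equation, in an arbitrary bounded Lipschitz domain.
In 2D we prove global well-posedness for all $L^2$ initial data.
In 3D we prove global existence of weak solutions for all $L^2$ data whose gradient part lies in $L^3$.
This removes the assumptions on the initial divergence, on the normal trace and on the smoothness of the boundary made by Ignatova \textit{et al.}\ (Commun.\ Math.\ Sci.\ 13 (2015) 249--267).
The space $L^3$ is optimal for the energy estimate, which fails in $L^p$ for every $p<3$.
Moreover, Leray's theorem does not extend to this system in 3D: for a dense set of $L^2$ data there is no suitable weak solution on any time interval.
\end{abstract}

\maketitle

\section{Introduction}

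Every divergence-free velocity field of finite energy gives rise to a global weak solution of the Navier-Stokes equations~\cite{Leray,Temam}.
Pressure-Poisson methods do not impose incompressibility exactly, and the equations behind them make sense for fields with nonzero divergence.
This paper asks how much of Leray's theorem survives for such fields.
The system we consider is
\begin{equation}\label{eqENS}
\left\{
\begin{aligned}
 \prt_t u+\LP(u\cdot\nabla u-f)&=\nu(\LP\Delta u+\nabla\dv u) &&\text{in }\Omega,\\
 u&=0 &&\text{on }\prt\Omega,\\
 u|_{t=0}&=u_0 &&\text{in }\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^d$, $d=2,3$, is a bounded connected Lipschitz domain and $\LP$ is the Leray projection.
We write $\LQ=I-\LP$ and call $\LQ u$ the \emph{gradient part} of $u$.
Replacing $u(x,t)$ by $\nu^{-1}u(x,t/\nu)$ and rescaling $f$, we take $\nu=1$ throughout.
The divergence of a solution satisfies the heat equation with Neumann boundary conditions, and when $\LQ u_0=0$ one recovers the incompressible equations.

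System~\eqref{eqENS} is one of the reduced models of Grubb and Solonnikov~\cite{GS}, and it is the formal limit of the scheme of Johnston and Liu~\cite{JL}.
Strong solutions in regular domains were studied in~\cite{GS,LLP,IPZ}, and the problem in the whole plane in~\cite{GHIKW}.
Global weak solutions were constructed by Ignatova, Iyer, Kelliher, Pego and Zarnescu~\cite{IIKPZ}.
They assume that $u_0\in L^2$, that $u_0\cdot\n=0$ on $\prt\Omega$, and that
\begin{equation}\label{eqOld}
 \text{either}\quad \dv u_0\in H^2,\qquad\text{or}\quad \dv u_0\in L^2\text{ and }\prt\Omega\in C^2.
\end{equation}
We know of no later improvement of their theorem.
For the related problem in which the divergence is a given function, weak solutions in smooth domains are due to Raymond~\cite{Raymond} and to Farwig, Kozono and Sohr~\cite{FKS}.

We prove the following, in every bounded Lipschitz domain.
\begin{itemize}
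\item In 2D, the problem is globally well-posed for all $u_0\in L^2$ (Theorem~\ref{thmExistence} and Proposition~\ref{ppn2D}).
\item In 3D, a global weak solution exists whenever $u_0\in L^2$ and $\LQ u_0\in L^3$, and its energy is bounded in terms of these two norms and the force (Theorem~\ref{thmExistence}).
When $f=0$ it is \emph{suitable}, that is, it obeys the local energy inequality (Proposition~\ref{ppnSuitable}).
\item In 3D, no such bound holds with $L^3$ replaced by $L^p$, $p<3$, or by $H^s$, $s<1/2$, even for small data (Theorem~\ref{thmInflation}).
\item In 3D, with $f=0$, there is a dense set of $u_0\in L^2$ for which no suitable weak solution exists, even for a short time (Theorem~\ref{thmNonexistence}).
\end{itemize}
The existence theorem requires neither a boundary condition on $u_0$ nor that $\dv u_0$ be a function.

As in~\cite{Raymond,FKS,IIKPZ}, we subtract from $u$ a field $z$ that carries its divergence and treat the remainder as a perturbed Navier-Stokes flow.
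In~\cite{IIKPZ}, $z$ solves a stationary Stokes problem, and~\eqref{eqOld} serves to control $\prt_t z$.
Our $z$ is instead the gradient part $\LQ u$, modified by the Stokes semigroup on the length scale $\sqrt t$ so that it vanishes on the boundary.
Gradients annihilate divergence-free test functions, so only the modification contributes to $\prt_t z$.
It can be estimated by $\norm{\LQ u_0}_{L^2}$ alone.

The negative results have a simple mechanism.
A uniform expansion dilates a steady Euler flow by a factor $\lambda$ while preserving its circulation, and hence multiplies its energy by $\lambda^{d-2}$.
When $d=3$ we apply this to the compactly supported steady flow of Gavrilov~\cite{Gavrilov}.
The expansion is supplied by $\LQ u$, and it may be arbitrarily weak provided the flow is placed at a small enough scale.
Treating viscosity as a perturbation at small scales is the strategy of the norm inflation results of Luo~\cite{Luo} and of Chen and Xie~\cite{ChenXie}; the latter also expand a vortex at fixed circulation.
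Those papers concern incompressible flow, where the energy itself cannot grow.

We point out two limits of the negative results.
Theorem~\ref{thmNonexistence} does not exclude weak solutions that violate the local energy inequality or fail to attain their data strongly.
For $2<p<3$, Theorem~\ref{thmInflation} uses a small force and disproves the a~priori bound, but not existence itself.

\subsection*{Plan of this paper.}
Section~\ref{sxnLift} constructs the lifting $z$.
Section~\ref{sxnWeak} contains the existence theorem and well-posedness in 2D, and Section~\ref{sxnLocal} the local energy inequality.
Both negative results are proved in Section~\ref{sxnSharp}.
The appendix collects the estimates we need on the Neumann heat semigroup.

\section{A time-dependent divergence lifting}\label{sxnLift}

We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, $(\cdot,\cdot)$ for the $L^2$ inner product, and $L^rX$ for $L^r(0,T;X)$.
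Let $L^p_\sigma$ be the closure in $L^p$ of the divergence-free fields in $C_c^\infty(\Omega)$, let $H=L^2_\sigma$, and let $V=H\cap H^1_0$ with norm $\norm{\nabla\cdot}_2$.
We denote by $A$ the Stokes operator on $H$ and by $N$ the nonnegative Neumann Laplacian on $L^2$.
Thus $D(A^{1/2})=V$, $D(N^{1/2})=H^1$ and $\norm{N^{1/2}\psi}_2=\norm{\nabla\psi}_2$.
Put $b(u,v,w)=(u\cdot\nabla v,w)$ and
\[
 \norm{u}_{\E_T}^2=\sup_{0\leq t\leq T}\norm{u(t)}_2^2+\int_0^T\norm{\nabla u}_2^2\,dt .
\]
For $u,v,w\in H^1_0$, integration by parts gives
\begin{equation}\label{eqParts}
 b(u,v,w)=-b(u,w,v)-(\dv u,v\cdot w).
\end{equation}
Unless stated otherwise, constants depend only on $\Omega$.

\subsection*{Three known results.}
The following hold in every bounded Lipschitz domain.
\begin{itemize}
\item[(B)] (Geissert, Heck and Hieber~\cite[Theorem 2.5]{GHH}.)
The Bogovski\u{\i} operator $B\colon C_c^\infty(\Omega)\to C_c^\infty(\Omega)^d$ satisfies $\dv B\eta=\eta$ when $\int\eta=0$.
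It extends to a bounded map $(W^{1,p'})'\to L^p$ for $1<p<\infty$, and $H^m_0\to H^{m+1}_0$ for $m=0,1$.
\item[(H)] (Fabes, Mendez and Mitrea~\cite[Theorem 11.1]{FMM}.)
If $d=3$, then $\LP$ is bounded on $L^p$ for $p$ in a neighborhood of $[3/2,3]$.
\item[(S)] (Shen~\cite{Shen}.)
If $d=3$, then $e^{-tA}$ is bounded on $L^p_\sigma$, uniformly in $t\geq0$, for $p$ in a neighborhood of $[3/2,3]$.
\end{itemize}
We fix exponents $q>d$ and $r$ with
\[
 \frac2r+\frac dq=1
\]
as follows.
If $d=2$, then $q=r=4$.
If $d=3$, then $q\in(3,4)$ is so close to $3$ that (H) and (S) hold for all $p\in[q',q]$.

For $F\in C_c^\infty(\Omega)^d$ define
\[
 KF=B(\dv F),\qquad \Pi F=F-KF .
\]
Then $\Pi F$ is smooth, compactly supported and divergence free.
By (B), $K$ extends to a bounded operator on $L^p$, and $\Pi$ maps $L^p\to L^p_\sigma$, $H^1_0\to V$ and $H^2_0\to H^2_0$ boundedly.
If $\psi\in D(N)$, then $\nabla\psi$ has zero normal trace, so it is a limit of $C_c^\infty$ fields in the norm $\norm{F}_2+\norm{\dv F}_2$.
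Hence
\begin{equation}\label{eqK}
 K\nabla\psi\in H^1_0,\qquad \norm{K\nabla\psi}_{H^1}\leq C\norm{N\psi}_2 .
\end{equation}
We also interpolate $\Pi$ between $L^2$ and $H^1_0$ (compare~\cite{MM}).
Since $[L^2,H^1_0]_{1/4}=H^{1/4}$ and $[H,V]_{1/4}=D(A^{1/8})$, estimate~\eqref{eqHs} of the appendix gives
\begin{equation}\label{eqFrac}
 \norm{A^{1/8}\Pi\nabla\psi}_2\leq C\norm{\nabla\psi}_{H^{1/4}}\leq C\norm{N^{5/8}\psi}_2 .
\end{equation}

\subsection*{The lifting.}
Given $u_0\in L^2$, write $\LQ u_0=\nabla\phi_0$ with $\phi_0\in H^1$, and set
\begin{equation}\label{eqPhi}
 \phi(t)=e^{-tN}\phi_0,\qquad g(t)=\Delta\phi(t).
\end{equation}
The \emph{lifting} of $u_0$ is
\begin{equation}\label{eqZ}
 z(t)=\nabla\phi(t)-(I-e^{-tA})\Pi\nabla\phi(t)=K\nabla\phi(t)+e^{-tA}\Pi\nabla\phi(t).
\end{equation}
It depends linearly on $\LQ u_0$.

\begin{lemma}\label{lmaLift}
The lifting belongs to $C([0,T];L^2)\cap L^2H^1_0$ for every $T$, and satisfies $z(0)=\LQ u_0$, $\LQ z=\nabla\phi$ and $\dv z=g$.
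With constants independent of $T$,
\begin{equation}\label{eqLiftEnergy}
 \norm{z}_{\E_T}+\norm{\prt_tz}_{L^2V'}\leq C\norm{\LQ u_0}_2 .
\end{equation}
If $\LQ u_0\in L^d$, then
\begin{equation}\label{eqLiftCritical}
 \norm{z}_{L^\infty L^d}+\norm{z}_{L^rL^q}\leq C\norm{\LQ u_0}_d .
\end{equation}
If $\phi_0\in C_c^\infty(\Omega)$, then
\begin{equation}\label{eqLiftShort}
 \norm{z(t)-\nabla\phi_0}_2\leq Ct\norm{\nabla\phi_0}_{H^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first formula in~\eqref{eqZ} shows that $z$ is continuous in $L^2$, that $\norm{z(t)}_2\leq C\norm{\nabla\phi_0}_2$, that $z(0)=\nabla\phi_0$, and that $\LQ z=\nabla\phi$.
The second formula and~\eqref{eqK} show that $z(t)\in H^1_0$ for $t>0$.
By~\eqref{eqFrac} and the spectral theorem,
\begin{equation}\label{eqSmooth}
 \norm{A^{1/2}e^{-tA}\Pi\nabla\phi}_2\leq Ct^{-3/8}\norm{N^{5/8}\phi}_2 .
\end{equation}
Consequently $\norm{\nabla z}_2\leq C\norm{N\phi}_2+Ct^{-3/8}\norm{N^{5/8}\phi}_2$.
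For $t>0$,
\[
 \prt_tz=\nabla\prt_t\phi-(I-e^{-tA})\Pi\nabla\prt_t\phi-Ae^{-tA}\Pi\nabla\phi .
\]
The first term vanishes as a functional on $V$.
For the second we use $\norm{A^{-1/2}(I-e^{-tA})}\leq t^{1/2}$ and $\norm{\nabla\prt_t\phi}_2=\norm{N^{3/2}\phi}_2$, and for the third we use~\eqref{eqSmooth}.
Thus
\[
 \norm{\nabla z}_2^2+\norm{\prt_tz}_{V'}^2\leq C\bigl(t^{-3/4}\norm{N^{5/8}\phi}_2^2+\norm{N\phi}_2^2+t\norm{N^{3/2}\phi}_2^2\bigr).
\]
Applying~\eqref{eqSquare} with $\alpha=1/4$, $1$ and $2$ gives~\eqref{eqLiftEnergy}.

If $d=2$, then~\eqref{eqLiftCritical} follows from~\eqref{eqLiftEnergy} and Ladyzhenskaya's inequality.
If $d=3$, then (B) and (S) give $\norm{z(t)}_p\leq C\norm{\nabla\phi(t)}_p$ for $p=3$ and $p=q$, and we apply Lemma~\ref{lmaHeatLp}.

Finally, let $a=\nabla\phi_0$ with $\phi_0\in C_c^\infty$.
Then $\norm{\nabla\phi(t)-a}_2\leq t\norm{\nabla\Delta\phi_0}_2$.
Since $\Pi a$ is smooth, compactly supported and divergence free,
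\[
 \norm{(I-e^{-tA})\Pi a}_2\leq t\norm{\Delta\Pi a}_2\leq Ct\norm{a}_{H^2}.
\]
Inserting these two bounds in~\eqref{eqZ} proves~\eqref{eqLiftShort}.
\end{proof}

\section{Global existence of weak solutions}\label{sxnWeak}

We follow~\cite{IIKPZ} in testing~\eqref{eqENS} separately against divergence-free fields and against gradients.
To accommodate $L^2$ data, we move one more derivative onto the test function in the second equation.

\begin{definition}\label{dfnWeak}
Let $u_0\in L^2$ and $f\in L^2V'$.
A \emph{weak solution} of~\eqref{eqENS} on $[0,T]$ is a field $u\in L^2H^1_0$ that is weakly continuous from $[0,T]$ to $L^2$, has $u(0)=u_0$, and satisfies in $\mathcal D'(0,T)$
\begin{align}
 \frac{d}{dt}(u,\varphi)+(\nabla u,\nabla\varphi)+b(u,u,\varphi)&=\langle f,\varphi\rangle &&\text{for all }\varphi\in V,\label{eqWeakU}\\
 \frac{d}{dt}(u,\nabla\psi)&=(\dv u,N\psi) &&\text{for all }\psi\in D(N).\label{eqWeakDiv}
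\end{align}
\end{definition}

Every weak solution has $\norm{u}_{\E_T}<\infty$.
The gradients of the nonconstant eigenfunctions of $N$ form an orthogonal basis of $H^\perp$.
Testing with them shows that~\eqref{eqWeakDiv} is equivalent to $\LQ u=\nabla\phi$, with $\phi$ as in~\eqref{eqPhi}.
In particular $\dv u=g$, which is smooth in $\Omega\times(0,T]$.

Therefore $u$ is a weak solution exactly when $v=u-z$ lies in $L^2V$, is weakly continuous in $H$, has $v(0)=\LP u_0$, and solves
\begin{equation}\label{eqV}
 \prt_tv+Av+u\cdot\nabla u=F\quad\text{in }V',\qquad F=f-\prt_tz+\Delta z .
\end{equation}
By Lemma~\ref{lmaLift}, $\norm{F}_{L^2V'}\leq\norm{f}_{L^2V'}+C\norm{\LQ u_0}_2$.
Testing~\eqref{eqV} formally with $v$ leads to the \emph{energy inequality}
\begin{equation}\label{eqEI}
 \frac12\norm{v(t)}_2^2+\int_0^t\norm{\nabla v}_2^2\leq\frac12\norm{\LP u_0}_2^2+\int_0^t\bigl(\langle F,v\rangle-b(z,u,v)+b(v,v,z)\bigr).
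\end{equation}

\begin{theorem}[Global existence]\label{thmExistence}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain and let $T>0$.
Let $u_0\in L^2(\Omega)$ and $f\in L^2(0,T;V')$.
If $d=3$, assume also that $\LQ u_0\in L^3(\Omega)$.
Then~\eqref{eqENS} has a weak solution $u$ on $[0,T]$ with
\begin{equation}\label{eqBound}
 \norm{u}_{\E_T}^2\leq C\bigl(\norm{u_0}_2^2+\norm{f}_{L^2V'}^2\bigr)\exp\bigl(C\norm{\LQ u_0}_d^r\bigr),
\end{equation}
where $C$ and $r$ depend only on $\Omega$.
Moreover, $\prt_tu\in L^{4/3}V'$, inequality~\eqref{eqEI} holds for all $t\in[0,T]$, and $u(t)\to u_0$ in $L^2$ as $t\to0$.
\end{theorem}

\begin{remark}
By (H), the assumption for $d=3$ says that $u_0\in H+L^3$.
It holds for all the data considered in~\cite{IIKPZ}.
Indeed, suppose that $\dv u_0\in L^2$ and $u_0\cdot\n=0$.
Then $\phi_0\in D(N)$, and $\nabla\phi_0=\LQ K\nabla\phi_0\in L^3$ by~\eqref{eqK} and (H).
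In this case $g=e^{-tN}\dv u_0\in C([0,T];L^2)\cap L^2H^1$, so $u$ is also a weak solution in the sense of~\cite{IIKPZ}.
If in addition $d=2$, then~\eqref{eqParts} gives $\prt_tu\in L^2V'$.
\end{remark}

\begin{proposition}[Well-posedness in 2D]\label{ppn2D}
If $d=2$, the weak solution is unique and belongs to $C([0,T];L^2)$.
The map $(u_0,f)\mapsto u$ is Lipschitz from bounded subsets of $L^2\times L^2V'$ into $C([0,T];L^2)\cap L^2H^1_0$.
\end{proposition}

Both proofs use the H\"older and Gagliardo-Nirenberg inequalities in the following form.
For $\xi\in L^q$, $y\in H^1_0$ and $\eta>0$,
\begin{equation}\label{eqSerrin}
 \norm[\big]{\abs{\xi}\abs{y}}_2^2\leq C\norm{\xi}_q^2\norm{y}_2^{4/r}\norm{\nabla y}_2^{2d/q}\leq\eta\norm{\nabla y}_2^2+C_\eta\norm{\xi}_q^r\norm{y}_2^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmExistence}]
We regularize the advecting velocity, as Leray did, because this preserves the local energy balance needed in Section~\ref{sxnLocal}.
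Let $S_n$ be the projection onto the first $n$ eigenfunctions of $A$.
It is a contraction on $H$, $V$ and $V'$.
Consider
\begin{equation}\label{eqApprox}
 \prt_tv_n+Av_n+a_n\cdot\nabla u_n=F\quad\text{in }V',\qquad v_n(0)=\LP u_0,
\end{equation}
where $u_n=v_n+z$ and $a_n=S_nv_n+z$.
We derive bounds that are uniform in $n$.
The computation is legitimate for the Galerkin approximations of~\eqref{eqApprox}, and the compactness argument below, applied first to these approximations with $n$ fixed, produces $v_n$.

Test~\eqref{eqApprox} with $v_n$.
Since $S_nv_n$ is divergence free, \eqref{eqParts} gives
\begin{multline}\label{eqEIn}
 \frac12\norm{v_n(t)}_2^2+\int_0^t\norm{\nabla v_n}_2^2\\
 \leq\frac12\norm{\LP u_0}_2^2+\int_0^t\bigl(\langle F,v_n\rangle-b(z,u_n,v_n)+b(S_nv_n,v_n,z)\bigr).
\end{multline}
The two trilinear terms are at most
\[
 \norm{\nabla u_n}_2\norm[\big]{\abs{z}\abs{v_n}}_2+\norm{\nabla v_n}_2\norm[\big]{\abs{z}\abs{S_nv_n}}_2 .
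\]
By~\eqref{eqSerrin} and Young's inequality,
\[
 \norm{v_n(t)}_2^2+\int_0^t\norm{\nabla v_n}_2^2\leq\norm{\LP u_0}_2^2+C\int_0^t\bigl(\norm{F}_{V'}^2+\norm{\nabla z}_2^2+\norm{z}_q^r\norm{v_n}_2^2\bigr).
\]
Gronwall's lemma and Lemma~\ref{lmaLift} now give~\eqref{eqBound} for $v_n$, $u_n$ and $a_n$.
Furthermore,
\begin{equation}\label{eqG}
 \norm{a_n\cdot\nabla u_n}_{6/5}\leq\norm{a_n}_3\norm{\nabla u_n}_2\leq C\norm{a_n}_2^{1/2}\norm{\nabla a_n}_2^{1/2}\norm{\nabla u_n}_2 .
\end{equation}
Hence $a_n\cdot\nabla u_n$ is bounded in $L^{4/3}L^{6/5}$, and $\prt_tv_n$ is bounded in $L^{4/3}V'$.

By the Aubin-Lions and Arzel\`a-Ascoli theorems, a subsequence of $v_n$ converges to some $v$ weakly in $L^2V$, strongly in $L^2H$, strongly in $H$ for almost every $t$, and weakly in $H$ for every $t$.
The limit is weakly continuous in $H$, and $S_nv_n$ has the same strong limits.
With $u=v+z$, we get $a_n\cdot\nabla u_n\rightharpoonup u\cdot\nabla u$ in $L^{4/3}L^{6/5}$.
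So $u$ is a weak solution, it satisfies~\eqref{eqBound}, and $\prt_tu\in L^{4/3}V'$.

It remains to pass to the limit in~\eqref{eqEIn}.
By the first inequality in~\eqref{eqSerrin} and H\"older's inequality in time,
\[
 \int_0^T\norm[\big]{\abs{z}\abs{v_n-v}}_2^2\leq C\Bigl(\int_0^T\norm{z}_q^r\norm{v_n-v}_2^2\Bigr)^{2/r}\norm{v_n-v}_{L^2V}^{2d/q}.
\]
The right side tends to zero by dominated convergence, and the same is true with $S_nv_n$ in place of $v_n$.
Each trilinear term in~\eqref{eqEIn} thus pairs a weakly convergent and a strongly convergent sequence in $L^2L^2$, and~\eqref{eqEI} follows.
Finally, \eqref{eqEI} gives $\limsup_{t\to0}\norm{v(t)}_2\leq\norm{v(0)}_2$.
Together with weak continuity, this shows that $u(t)\to u_0$ strongly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ppn2D}]
In 2D every weak solution lies in $L^4L^4$, so that $u\cdot\nabla u\in L^{4/3}L^{4/3}$.
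Thus $v\in L^2V\cap L^4L^4$ and $\prt_tv\in L^2V'+L^{4/3}L^{4/3}$.
Mollification in time, as in~\cite[Lemma III.1.2]{Temam}, shows that any such $v$ is continuous in $H$ and satisfies $\frac{d}{dt}\norm{v}_2^2=2\langle\prt_tv,v\rangle$.

Let $u_1,u_2$ be weak solutions with possibly different data.
Let $y$, $\zeta$ and $F'$ be the differences of the corresponding fields $v$, $z$ and $F$.
Then $u_1-u_2=y+\zeta$ and
\[
 \frac12\frac{d}{dt}\norm{y}_2^2+\norm{\nabla y}_2^2=\langle F',y\rangle-b(u_1,y+\zeta,y)-b(y+\zeta,u_2,y).
\]
We bound the first trilinear term by~\eqref{eqSerrin}.
The second is at most $2\norm{\nabla u_2}_2(\norm{y}_4^2+\norm{\zeta}_4^2)$, and we apply Ladyzhenskaya's inequality to $y$.
This gives
\[
 \frac{d}{dt}\norm{y}_2^2+\norm{\nabla y}_2^2\leq C\bigl(\norm{u_1}_4^4+\norm{\nabla u_2}_2^2\bigr)\norm{y}_2^2+C\bigl(\norm{F'}_{V'}^2+\norm{\nabla\zeta}_2^2+\norm{\nabla u_2}_2\norm{\zeta}_4^2\bigr).
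\]
Since the lifting is linear, Lemma~\ref{lmaLift} and Gronwall's lemma yield
\[
 \norm{u_1-u_2}_{\E_T}\leq C'\bigl(\norm{u_1(0)-u_2(0)}_2+\norm{f_1-f_2}_{L^2V'}\bigr),
\]
where $C'$ depends only on $\Omega$, $\norm{u_1}_{\E_T}$ and $\norm{u_2}_{\E_T}$.
This proves uniqueness, and then~\eqref{eqBound} gives the Lipschitz bound.
\end{proof}

\section{The local energy inequality in 3D}\label{sxnLocal}

In this section $d=3$ and $f=0$.
To avoid any assumption on the time regularity of the pressure, we absorb its harmonic part into the velocity.
This device is due to Wolf~\cite{Wolf}; see also~\cite{CLM}.

Let $u$ be a weak solution.
Extend $u\cdot\nabla u$ by zero to $\R^3$, and define $\pi=(-\Delta_{\R^3})^{-1}\dv(u\cdot\nabla u)$.
By the Hardy-Littlewood-Sobolev inequality,
\begin{equation}\label{eqPi}
 \norm{\pi}_2\leq C\norm{u\cdot\nabla u}_{6/5}\leq C\norm{u}_2^{1/2}\norm{\nabla u}_2^{3/2}.
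\end{equation}
Define $h\in C([0,T];H^{-1}(\Omega))$ by
\begin{equation}\label{eqH}
 h(t)=u_0-u(t)+\int_0^t\bigl(\Delta u-u\cdot\nabla u-\nabla\pi\bigr).
\end{equation}
By~\eqref{eqWeakU}, $h(t)$ annihilates $V$, so it is curl free.
By~\eqref{eqWeakDiv} with $\psi\in C_c^\infty(\Omega)$ and the definition of $\pi$, it is divergence free.
Hence $h(t)$ is harmonic, and for every $\Omega'\Subset\Omega$,
\begin{equation}\label{eqHbound}
 \norm{h(t)}_{C^1(\Omega')}\leq C(\Omega')\norm{h(t)}_{H^{-1}}.
\end{equation}
The field $\tilde u=u+h$ satisfies
\begin{equation}\label{eqTilde}
 \prt_t\tilde u-\Delta\tilde u+u\cdot\nabla u+\nabla\pi=0,\qquad\dv\tilde u=g,\qquad\tilde u(0)=u_0 .
\end{equation}

\begin{definition}\label{dfnSuitable}
A weak solution is \emph{suitable} if $u(t)\to u_0$ in $L^2$ as $t\to0$ and, in $\mathcal D'(\Omega\times(0,T))$,
\begin{equation}\label{eqLEI}
 (\prt_t-\Delta)\frac{\abs{\tilde u}^2}{2}+\abs{\nabla\tilde u}^2+\dv\Bigl(\frac{\abs{\tilde u}^2}{2}u+\pi\tilde u\Bigr)\leq g\Bigl(\frac{\abs{\tilde u}^2}{2}+\pi\Bigr)+(u\cdot\nabla h)\cdot\tilde u .
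\end{equation}
\end{definition}

\begin{remark}
Suppose that the full pressure $P$, given by $\nabla P=\nabla\pi+\prt_th$, belongs to $L^{3/2}_{\mathrm{loc}}$.
Then $h$ is locally absolutely continuous in time, and the momentum equation may be multiplied by $h$.
Subtracting the resulting identity turns~\eqref{eqLEI} into
\[
 (\prt_t-\Delta)\frac{\abs{u}^2}{2}+\abs{\nabla u}^2+\dv\Bigl[\Bigl(\frac{\abs{u}^2}{2}+P\Bigr)u\Bigr]\leq g\Bigl(\frac{\abs{u}^2}{2}+P\Bigr),
\]
and conversely.
For $g=0$ this is the inequality of Caffarelli, Kohn and Nirenberg~\cite{CKN}.
\end{remark}

\begin{proposition}\label{ppnSuitable}
If $d=3$ and $f=0$, the solution constructed in Theorem~\ref{thmExistence} is suitable.
\end{proposition}

\begin{proof}
Define $\pi_n$, $h_n$ and $\tilde u_n$ from $u_n$ as above, with $a_n\cdot\nabla u_n$ in place of $u\cdot\nabla u$.
As before, $h_n(t)$ is harmonic.
For fixed $n$ we have $a_n\in L^\infty L^3$ by~\eqref{eqLiftCritical}.
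Hence $a_n\cdot\nabla u_n\in L^2L^{6/5}$, $\pi_n\in L^2L^2$ and $\prt_t\tilde u_n\in L^2H^{-1}$.
We may therefore test the equation for $\tilde u_n$ with $\chi\tilde u_n$, where $\chi\in C_c^\infty(\Omega\times(0,T))$.
Since $\dv a_n=\dv\tilde u_n=g$, we obtain~\eqref{eqLEI} as an equality, with $\tilde u,\pi,h$ replaced by $\tilde u_n,\pi_n,h_n$, and with the two remaining occurrences of $u$ replaced by $a_n$.

The fields $u_n$ and $a_n$ are bounded in $L^\infty L^2\cap L^{10/3}L^{10/3}$ and converge to $u$ in $L^2L^2$.
They therefore converge in $L^4L^2\cap L^3L^3$.
By~\eqref{eqG}, $\pi_n\rightharpoonup\pi$ in $L^{4/3}L^2$.
The fields $h_n(t)$ are bounded in $H^{-1}$ uniformly in $n$ and $t$, and converge weakly to $h(t)$ for each $t$.
Being harmonic, they converge in $C^1_{\mathrm{loc}}$ for each $t$, with uniform bounds.
So every term passes to the limit except $\abs{\nabla\tilde u_n}^2$, which is weakly lower semicontinuous when $\chi\geq0$.
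\end{proof}

\section{Sharpness and non-existence in 3D}\label{sxnSharp}

Throughout this section $\Omega\subset\R^3$ is an arbitrary bounded Lipschitz domain.

\begin{theorem}[Failure of the estimate below $L^3$]\label{thmInflation}
Let $2\leq p<3$, $0\leq s<1/2$ and $0<\delta<1$.
There exist $u_0\in C_c^\infty(\Omega)$, $\tau\in(0,\delta)$ and $f\in L^2(0,\tau;V')$ with
\[
 \norm{u_0}_2+\norm{\LQ u_0}_p+\norm{\LQ u_0}_{H^s}+\norm{f}_{L^2(0,\tau;V')}\leq\delta
\]
and the following property.
There is exactly one weak solution on $[0,\tau]$ that obeys the energy inequality~\eqref{eqEI}, and it satisfies $\norm{u(\tau)}_2\geq1/\delta$.
\end{theorem}

\begin{theorem}[Non-existence for $L^2$ data]\label{thmNonexistence}
Let $f=0$.
There is a dense set of $u_0\in L^2(\Omega)$ such that~\eqref{eqENS} has no suitable weak solution on $[0,T]$ for any $T>0$.
These data can be taken compactly supported in $\Omega$ and smooth away from one point.
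\end{theorem}

\subsection*{An expanding vortex.}
Gavrilov~\cite{Gavrilov} (see also~\cite{CLV}) proved that the steady Euler equations
\[
 W\cdot\nabla W+\nabla\Theta=0,\qquad\dv W=0\qquad\text{in }\R^3
\]
have a nonzero solution $W\in C_c^\infty(\R^3)$.
After rescaling and adding a constant to $\Theta$, we may assume that $W$ and $\Theta$ are supported in the open unit ball and that $\norm{W}_{L^2}=1$.

Given $\eps\in(0,1)$, put $\Lambda=\eps^{-4}$ and fix $\Psi\in C_c^\infty(B(0,2\Lambda))$ with $\Psi(y)=\abs{y}^2/2$ for $\abs{y}\leq\Lambda$.
Take a point $x_0\in\Omega$, a length $\ell\leq1$ with $B(x_0,2\Lambda\ell)\Subset\Omega$, and a rate $\kappa>0$.
Set
\[
 \lambda(t)=e^{\kappa t},\qquad\tau=\kappa^{-1}\log\Lambda,
\]
and for $0\leq t\leq\tau$ define
\begin{equation}\label{eqVortex}
 a=\kappa\ell\,(\nabla\Psi)\Bigl(\frac{x-x_0}{\ell}\Bigr),\qquad w=\frac{\eps}{\ell^{3/2}\lambda}\,W\Bigl(\frac{x-x_0}{\ell\lambda}\Bigr),\qquad\bar u=a+w .
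\end{equation}
The field $a$ is the gradient of a $C_c^\infty$ function and $w$ is divergence free.
So $\LQ\bar u=a$ and $\LP\bar u=w$.
For $1\leq m\leq\infty$ and $k\leq3$,
\begin{equation}\label{eqSizes}
 \norm{\nabla^ka}_m\leq C_\eps\kappa\,\ell^{1-k+3/m},\qquad\norm{\nabla^kw}_m\leq C_\eps\ell^{-3/2-k+3/m},
\end{equation}
with $C_\eps$ independent of $\ell$ and $\kappa$.
The next lemma is an isotropic relative of Lundgren's transformation~\cite{Lundgren}.

\begin{lemma}\label{lmaVortex}
On $[0,\tau]$ we have $\prt_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar\pi=0$, where
\[
 \bar\pi=\frac{\eps^2}{\ell^3\lambda^2}\,\Theta\Bigl(\frac{x-x_0}{\ell\lambda}\Bigr)-\frac{\abs{a}^2}{2}.
\]
Moreover, $\norm{w(0)}_2=\eps$ and $\norm{w(\tau)}_2=1/\eps$.
\end{lemma}

\begin{proof}
Since $\lambda\leq\Lambda$, we have $a=\kappa(x-x_0)$ near the support of $w$.
Hence
\[
 a\cdot\nabla w+w\cdot\nabla a=\kappa\bigl((x-x_0)\cdot\nabla w+w\bigr)=-\prt_tw .
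\]
The remaining terms satisfy $a\cdot\nabla a+w\cdot\nabla w=-\nabla\bar\pi$.
Finally, $\norm{w(t)}_2^2=\eps^2\lambda(t)$.
\end{proof}

The two theorems correspond to two choices of $\kappa$.
In the first, $\norm{a}_3$ is independent of $\ell$, and in the second $\norm{a}_2$ is.

\begin{proof}[Proof of Theorem~\ref{thmInflation}]
Take $\eps=\delta/4$ and $\kappa=R\ell^{-2}$, where $R\geq1$ will be large and then $\ell$ small.
Constants may depend on $\Omega,\eps,p,s$, but not on $R$ or $\ell$.
Let $u_0=\bar u(0)$.
Then $\tau=C\ell^2/R$, and~\eqref{eqSizes} gives
\begin{equation}\label{eqSmallData}
 \norm{a}_2\leq CR\ell^{1/2},\quad\norm{a}_p\leq CR\ell^{3/p-1},\quad\norm{a}_{H^s}\leq CR\ell^{1/2-s},\quad\norm{a}_3\leq CR .
\end{equation}
Let $z$ be the lifting of $u_0$ and put $u=z+w$.
Define $f=\prt_tu-\Delta u+u\cdot\nabla u$ as a functional on $V$.
Once we know that $f\in L^2V'$, $u$ is a weak solution with data $(u_0,f)$.
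By Lemma~\ref{lmaVortex}, $\prt_tw+w\cdot\nabla w+a\cdot\nabla w+w\cdot\nabla a$ is a gradient.
Therefore, in $V'$,
\[
 f=\bigl(\prt_tz-\Delta z+z\cdot\nabla z\bigr)-\Delta w+(z-a)\cdot\nabla w+w\cdot\nabla(z-a).
\]
Since $\norm{z\cdot\nabla z}_{V'}\leq C\norm{z}_3\norm{\nabla z}_2$, Lemma~\ref{lmaLift} bounds the first group in $L^2V'$ by $C(1+\norm{a}_3)\norm{a}_2\leq CR^2\ell^{1/2}$.
By~\eqref{eqLiftShort}, $\norm{z-a}_2\leq C\tau R\ell^{-3/2}\leq C\ell^{1/2}$ on $[0,\tau]$.
Using $\dv w=0$ in the last term, we bound the other three terms in $V'$ by
\[
 \norm{\nabla w}_2+C\norm{z-a}_2\bigl(\norm{\nabla w}_3+\norm{w}_\infty\bigr)\leq C\ell^{-1}.
\]
Integrating over $(0,\tau)$, we find
\[
 \norm{f}_{L^2(0,\tau;V')}\leq CR^2\ell^{1/2}+CR^{-1/2}.
\]
Choose $R$ so that the last term is at most $\eps$.
As $\ell\to0$, the term $CR^2\ell^{1/2}$, the time $\tau$ and the first three norms in~\eqref{eqSmallData} all tend to zero.
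Also $\norm{u(\tau)}_2\geq\eps^{-1}-C\norm{a}_2$.
So all the stated inequalities hold for small $\ell$.

By Theorem~\ref{thmExistence} there is a weak solution $u'=z+v$ with the same data that satisfies~\eqref{eqEI}.
We show by Serrin's weak-strong argument that any such $u'$ equals $u$.
The field $w$ is smooth and solves~\eqref{eqV}.
We may thus test the equation for $v$ with $w$, and the equation for $w$ with $y=v-w$.
Combining the results with~\eqref{eqEI} and using~\eqref{eqParts} gives
\[
 \frac12\norm{y(t)}_2^2+\int_0^t\norm{\nabla y}_2^2\leq\int_0^t\bigl(b(y,y,u)-b(z,y,y)\bigr).
\]
Both $u$ and $z$ lie in $L^rL^q$, so~\eqref{eqSerrin} and Gronwall's lemma give $y=0$.
\end{proof}

\subsection*{Local amplification of energy.}
From now on $f=0$ and
\begin{equation}\label{eqKappa}
 \kappa=\eps\ell^{-5/2}/\norm{\nabla\Psi}_{L^2(\R^3)},
\end{equation}
so that $\norm{a}_2=\eps$, $\norm{\bar u(0)}_2\leq2\eps$ and $\tau=C_\eps\ell^{5/2}$.
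The point of the next proposition is that it holds whatever the initial data may be outside a ball.

\begin{proposition}\label{ppnAmplify}
Let $\eps\in(0,1)$ and $B(x_0,4\rho)\Subset\Omega$.
There is $\ell_0>0$, depending only on $\Omega,x_0,\rho,\eps$, such that the following holds for $0<\ell\leq\ell_0$.
If $u$ is a suitable weak solution on $[0,\tau]$ with $u_0=\bar u(0)$ in $B(x_0,4\rho)$, then $\norm{u}_{\E_\tau}>1/(2\eps)$.
\end{proposition}

\begin{proof}
Suppose that $\norm{u}_{\E_\tau}\leq1/(2\eps)$.
Constants may depend on $\Omega,x_0,\rho,\eps$, but not on $\ell$ or $u$.
Take $\ell$ so small that $\tau\leq1$ and $2\Lambda\ell<\rho$.
Write $D=B(x_0,2\rho)$, and fix $\chi\in C_c^\infty(D)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(x_0,\rho)$.
Thus $\chi=1$ on the supports of $\bar u$ and $\bar\pi$.
Let $\bar g=\dv\bar u=\dv a$.
By~\eqref{eqSizes} and~\eqref{eqKappa},
\begin{equation}\label{eqBar}
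\begin{gathered}
 \norm{\bar u}_2\leq C,\qquad\norm{\nabla\bar u}_2\leq C\ell^{-1},\qquad\norm{\nabla\bar u}_\infty\leq C\ell^{-5/2},\\
 \norm{\bar u}_4^2+\norm{\bar\pi}_2\leq C\ell^{-3/2},\qquad\norm{\Delta\bar g}_2\leq C\ell^{-3}.
\end{gathered}
\end{equation}
Each of $\norm{u}_3^3$, $\norm{u}_4^2$ and $\norm{\pi}_2$ is at most $C\norm{\nabla u}_2^{3/2}$, by interpolation and~\eqref{eqPi}.
Together with~\eqref{eqH} and~\eqref{eqHbound}, this gives
\begin{equation}\label{eqShort}
 \int_0^\tau\bigl(\norm{u}_3^3+\norm{u}_4^2+\norm{\pi}_2\bigr)\leq C\tau^{1/4}\leq C\ell^{5/8},\qquad\sup_{t\leq\tau}\norm{h(t)}_{C^1(D)}\leq C .
\end{equation}

\smallskip
\emph{Step 1: the divergence hardly changes.}
Let $\gamma=g-\bar g$.
We claim that
\begin{equation}\label{eqGamma}
 \norm{\gamma(t)}_{L^2(D)}\leq C\ell^{-1/2}\qquad\text{for }0<t\leq\tau .
\end{equation}
By linearity $g=e^{-tN}\bar g+g'$, where $g'$ is given by~\eqref{eqPhi} for the data $u_0-\bar u(0)$.
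First,
\[
 \norm{e^{-tN}\bar g-\bar g}_2\leq t\norm{\Delta\bar g}_2\leq C\ell^{-1/2}.
\]
Next, $g'$ solves the heat equation, and it is bounded in $L^2(\Omega\times(0,\infty))$ by~\eqref{eqSquare}.
As $t\to0$, it tends to $\dv(u_0-\bar u(0))=0$ in $\mathcal D'(B(x_0,4\rho))$.
Its extension by zero to $t<0$ therefore solves the heat equation in $B(x_0,4\rho)\times\R$.
Interior estimates give $\abs{g'}\leq C$ on $D\times(0,1)$, which proves~\eqref{eqGamma}.

\smallskip
\emph{Step 2: a relative energy inequality.}
Test~\eqref{eqLEI} with $\chi$ between two times, and let the first tend to zero.
By~\eqref{eqShort} and~\eqref{eqGamma}, all terms are integrable up to $t=0$, and $\tilde u(t)\to\bar u(0)$ in $L^2(D)$ as $t\to0$.
By weak lower semicontinuity we obtain, for every $t\leq\tau$,
\begin{equation}\label{eqRel1}
 \frac12\int\chi\abs{\tilde u(t)}^2+\int_0^t\!\!\int\chi\abs{\nabla\tilde u}^2\leq\frac12\norm{\bar u(0)}_2^2+\int_0^t\!\!\int\chi g\Bigl(\frac{\abs{\tilde u}^2}{2}+\pi\Bigr)+C\ell^{5/8}.
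\end{equation}
Here we used~\eqref{eqShort} to bound
\[
 \int_0^\tau\!\!\int\Bigl\lvert\frac{\abs{\tilde u}^2}{2}(\Delta\chi+u\cdot\nabla\chi)+\pi\tilde u\cdot\nabla\chi+\chi(u\cdot\nabla h)\cdot\tilde u\Bigr\rvert\leq C\ell^{5/8}.
\]
Equation~\eqref{eqTilde} and Lemma~\ref{lmaVortex} give
\begin{align}
 \frac{d}{dt}(\tilde u,\bar u)&=-(\nabla\tilde u,\nabla\bar u)-b(u,u,\bar u)-b(\bar u,\bar u,\tilde u)+(\pi,\bar g)+(\bar\pi,g),\label{eqRel2}\\
 \frac12\frac{d}{dt}\norm{\bar u}_2^2&=\frac12(\bar g,\abs{\bar u}^2)+(\bar\pi,\bar g).\label{eqRel3}
\end{align}
Put $y=\tilde u-\bar u$, so that $u-\bar u=y-h$.
By~\eqref{eqParts},
\begin{align*}
 b(u,u,\bar u)&=-b(u,\bar u,\tilde u)-(g,\tilde u\cdot\bar u)-b(u,h,\bar u),\\
 b(\bar u-u,\bar u,\tilde u)&=-b(y,\bar u,y)+b(h,\bar u,y)+\tfrac12(\gamma,\abs{\bar u}^2).
\end{align*}
Let $E(t)=\frac12\int\chi\abs{y(t)}^2$.
We add~\eqref{eqRel1} to the time integral of~\eqref{eqRel3} and subtract that of~\eqref{eqRel2}.
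With the last two identities, the result is
\begin{multline}\label{eqRel}
 E(t)+\int_0^t\!\!\int\chi\abs{\nabla\tilde u}^2\leq C\ell^{5/8}+\int_0^t\Bigl[\frac12(\bar g,\abs{y}^2)-b(y,\bar u,y)+(\nabla\tilde u,\nabla\bar u)\\
 +\int\chi\gamma\Bigl(\frac{\abs{y}^2}{2}+\pi-\bar\pi\Bigr)+b(h,\bar u,y)-b(u,h,\bar u)\Bigr].
\end{multline}

\smallskip
\emph{Step 3: conclusion.}
We estimate the bracket in~\eqref{eqRel} using~\eqref{eqBar}--\eqref{eqGamma} and $\tau=C\ell^{5/2}$.
The first two terms are at most $C\ell^{-5/2}E$.
The third is at most $\int\chi\abs{\nabla\tilde u}^2+C\ell^{-2}$.
The last two are at most $C\ell^{-1}$.
The time integral of the term containing $\gamma$ is at most
\[
 C\ell^{-1/2}\int_0^\tau\bigl(\norm{y}_{L^4(D)}^2+\norm{\pi}_2+\norm{\bar\pi}_2\bigr)\leq C\ell^{-1/2}\bigl(\ell^{5/8}+\ell\bigr)\leq C\ell^{1/8}.
\]
Hence $E(t)\leq C\ell^{1/8}+C\ell^{-5/2}\int_0^tE$.
Since $\ell^{-5/2}\tau\leq C$, Gronwall's lemma gives $E(\tau)\leq C\ell^{1/8}$.

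On the ball $B(x_0,2\Lambda\ell)$, which contains the support of $\bar u$, we have $u=\bar u+y-h$, and $h$ has $L^2$ norm at most $C\ell^{3/2}$.
Also $\norm{\bar u(\tau)}_2\geq\norm{w(\tau)}_2=1/\eps$.
Therefore
\[
 \norm{u(\tau)}_2\geq\eps^{-1}-C\ell^{1/16}.
\]
For small $\ell$ this contradicts $\norm{u}_{\E_\tau}\leq1/(2\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNonexistence}]
Fix $x_*\in\Omega$.
Let $u_*\in C_c^\infty(\Omega\setminus\{x_*\})$ and $\delta\in(0,1)$; such fields $u_*$ are dense in $L^2$.
Choose pairwise disjoint balls $B(x_k,4\rho_k)\Subset\Omega\setminus\supp u_*$, $k\geq1$, that shrink to $x_*$.
Put $\eps_k=2^{-k}\delta$.
For each $k$, choose $\ell_k$ so small that Proposition~\ref{ppnAmplify} applies to $(x_k,\rho_k,\eps_k)$, that the corresponding field $\bar u_k$ is supported in $B(x_k,\rho_k)$, and that $\tau_k\leq1/k$.
Set
\[
 u_0=u_*+\sum_{k\geq1}\bar u_k(0).
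\]
Then $\norm{u_0-u_*}_2\leq2\delta$, and $u_0$ is compactly supported in $\Omega$ and smooth away from $x_*$.

Suppose that $u$ is a suitable weak solution on $[0,T]$ with this data.
Since $u_0=\bar u_k(0)$ in $B(x_k,4\rho_k)$, Proposition~\ref{ppnAmplify} gives $\norm{u}_{\E_T}>2^{k-1}/\delta$ for every $k\geq1/T$.
This is impossible, because $\norm{u}_{\E_T}$ is finite.
\end{proof}

\appendix
\section{The Neumann heat semigroup in Lipschitz domains}

Let $\phi_0\in H^1(\Omega)$ and $\phi(t)=e^{-tN}\phi_0$.
Additive constants play no role, so we assume that $\phi_0$ has mean zero.

\begin{lemma}
For every $\alpha>0$,
\begin{equation}\label{eqSquare}
 \int_0^\infty t^{\alpha-1}\norm{N^{(1+\alpha)/2}\phi(t)}_2^2\,dt=2^{-\alpha}\Gamma(\alpha)\norm{\nabla\phi_0}_2^2 .
\end{equation}
For every $\psi\in D(N^{5/8})$,
\begin{equation}\label{eqHs}
 \norm{\nabla\psi}_{H^{1/4}}\leq C\norm{N^{5/8}\psi}_2 .
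\end{equation}
\end{lemma}

\begin{proof}
Identity~\eqref{eqSquare} follows by expanding $\phi_0$ in eigenfunctions of $N$.
For~\eqref{eqHs} we use the following regularity theorem for the Neumann problem in a bounded Lipschitz domain (Savar\'e~\cite{Savare}; see also~\cite{FMM}): the operator $(I+N)^{-1}$ is bounded from $(H^{1-s})'$ to $H^{1+s}$ for $0\leq s<1/2$.
Take $s=1/4$ and $\psi$ of mean zero.
Since $H^{3/4}=[L^2,H^1]_{3/4}=D(N^{3/8})$ and $N$ has a spectral gap, $\norm{(I+N)\psi}_{(H^{3/4})'}\leq C\norm{N^{5/8}\psi}_2$.
\end{proof}

\begin{lemma}\label{lmaHeatLp}
Let $d=3$ and $\nabla\phi_0\in L^3$, and let $q,r$ be as in Section~\ref{sxnLift}.
Then
\[
 \sup_{t\geq0}\norm{\nabla\phi(t)}_3+\norm{\nabla\phi}_{L^r(0,\infty;L^q)}\leq C\norm{\nabla\phi_0}_3 .
\]
\end{lemma}

\begin{proof}
Auscher and Tchamitchian~\cite{AT} proved that in a bounded Lipschitz domain
\begin{equation}\label{eqAT}
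 \norm{N^{1/2}\psi}_p\leq C_p\norm{\nabla\psi}_p\qquad\text{for }1<p<\infty .
\end{equation}
The reverse inequality for $p\in\{3,q\}$ follows by duality.
Indeed, let $G\in C_c^\infty(\Omega)^3$ and write $\LQ G=\nabla\eta$.
By~\eqref{eqAT} and (H),
\[
 \abs{(\nabla\psi,G)}=\abs{(N^{1/2}\psi,N^{1/2}\eta)}\leq C\norm{N^{1/2}\psi}_p\norm{\nabla\eta}_{p'}\leq C\norm{N^{1/2}\psi}_p\norm{G}_{p'} .
\]
Thus $\norm{\nabla\phi(t)}_p\leq C\norm{e^{-tN}\xi}_p$ for $p\in\{3,q\}$, where $\xi=N^{1/2}\phi_0$ has mean zero and $\norm{\xi}_3\leq C\norm{\nabla\phi_0}_3$.
The first bound follows because $e^{-tN}$ is a contraction on $L^3$.

For the second we use an argument of Giga~\cite{Giga}.
Let $\bar\xi$ denote the mean of a function $\xi$.
The standard heat kernel bounds and the spectral gap give, for $1<p<q$ and all $t>0$,
\[
 \norm{e^{-tN}(\xi-\bar\xi)}_q\leq Ct^{-1/r_p}\norm{\xi}_p,\qquad\frac1{r_p}=\frac32\Bigl(\frac1p-\frac1q\Bigr).
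\]
So the sublinear map taking $\xi$ to the function $t\mapsto\norm{e^{-tN}(\xi-\bar\xi)}_q$ is of weak type $(p,r_p)$ for $p$ near $3$.
Since $r_3=r>3$, the Marcinkiewicz interpolation theorem shows that it is of strong type $(3,r)$.
\end{proof}

\end{document}
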